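# Flattening the Stable Matching Lattice: Do Correlated Preferences Still Give a Small Core?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In real two-sided markets, almost every agent has the same partner in all stable matchings; that is, the core is small. Ashlagi, Kanoria and Leshno proved this for unbalanced markets with uniformly random preferences, and suggested that it holds for essentially any market. We prove their prediction for the general random utility model, in which a utility is a continuous function of the two agents' types and of an idiosyncratic shock. The types are arbitrary, the lists may be complete, and the capacities may be large. Some genericity condition is necessary, and we show that either of two suffices: a vanishing fraction of the agents have random outside options, or a vanishing fraction withdraw. In particular, with i.i.d. types the core is small at almost every market size. Our second result concerns incomplete lists. After a few withdrawals, the core is small for worst-case preferences on a random graph of degree $o(\sqrt n)$, and for lists of any length $o(n)$ in the model of Immorlica and Mahdian.

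## 1 Introduction

This paper concerns the set of stable matchings, or *core*, of a large market of doctors and hospitals. The core is a lattice, with the doctor-optimal matching at one end and the hospital-optimal matching at the other. Call a doctor *flexible* if he has at least two stable partners. The core is *small* if the flexible doctors form a vanishing fraction of the market. In that case it hardly matters which side proposes in the deferred-acceptance algorithm [6]. Moreover, in a one-to-one market, an agent with a single stable partner cannot gain by misreporting to that algorithm [5].

Cores are small in practice. Roth and Peranson [15] found that only about 0.1% of the applicants in the American residency match are affected by the choice of proposing side. Yet with $n$ agents on each side and uniformly random preferences, a typical agent has order $\log n$ stable partners [8].

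There are three main rigorous explanations of the data. Immorlica and Mahdian [7] and Kojima and Pathak [9] showed that the core is small when the doctors draw lists of constant length from a common popularity distribution. Azevedo and Leshno [3] showed that it is generically small when there is a fixed number of very large hospitals. Ashlagi, Kanoria and Leshno [2] showed that, for uniformly random preferences, one extra agent on either side makes it small.

From their theorem and from simulations, Ashlagi et al. predicted that any matching market is likely to have a small core. The prediction is informal, and Rheingans-Yoo [14] showed that it fails when preferences are confined to small neighbourhoods. To our knowledge, it has remained open for the *random utility model*, the standard model of correlated preferences. There, each utility has a systematic part, determined by the two agents' types, and an idiosyncratic shock.

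The known results for such models have weaker conclusions. When types are common quality scores, Lee [10] proved that most agents get nearly the same *utility* from all their stable partners, and Agarwal and Cole [1] gave quantitative bounds. For shocks of extreme-value type, Menzel [11] proved that all stable matchings pair *types* in nearly the same proportions. Neither conclusion implies a small core. The balanced uniform market satisfies both, and nearly all of its doctors are flexible.

We prove the prediction for the random utility model, assuming only continuity of the systematic part. For general preferences, imbalance is not the right genericity condition, because an unbalanced market can contain a balanced one. We replace it with either of two perturbations, each affecting a vanishing fraction of the agents: random outside options, or random withdrawals. With finitely many types and bounded capacities, $\omega(\log^3 n)$ withdrawals suffice.

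The same method applies to incomplete lists. After withdrawals, the core is small for *arbitrary* preferences on both sides if acquaintance is random and each doctor knows $o(\sqrt n)$ hospitals. In the model of [7, 9] it is small for every list length $o(n)$, and this range is best possible. The theorems of [2, 7, 9] need no perturbation, so they are not special cases of ours.

Our starting point is the approach of Ndiaye, Norin and Vetta [13] to counting rotations in the uniform model. They run deferred acceptance into a second phase, in which a rotation is a rejection chain that returns to its starting point. The chance of a return is governed by preferences that have not yet been exposed. We use this idea in markets where the chain itself is too complicated to follow.

### 1.1 Overview

Section 2 reviews stable matchings and defines the *ceiling* of an agent. Section 3 shows that an agent can have several stable partners only if one of its utilities falls between two ceilings. Section 4 gives two examples that explain our hypotheses. Section 5 presents the model and the results, and bounds the total movement of the ceilings. The results for random utilities are proved in Section 6, and those for incomplete lists in Section 7.

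## 2 The Stable Matching Problem

A *market* $M$ has a set $D$ of doctors and a set $H$ of hospitals. Each agent $a$ has a capacity $q_a\ge 1$, equal to $1$ for a doctor, and a reservation value $r_a\in[0,1]$. It also has distinct utilities $U_{ab}\in[0,1]$ for the agents $b$ on the other side. Some doctor-hospital pairs may be *forbidden*. We write $M-b$ for the market with $b$ deleted, and $M\setminus ab$ for the market with the pair $ab$ forbidden.

A *matching* $\mu$ is a set of non-forbidden pairs $ab$ with $U_{ab}>r_a$ and $U_{ba}>r_b$, in which each agent $a$ has at most $q_a$ partners. The agent is *full* if it has exactly $q_a$. Its *cutoff* $c_a(\mu)$ is its utility for its worst partner if it is full, and $r_a$ otherwise. A non-forbidden pair $ab\notin\mu$ *blocks* $\mu$ if $U_{ab}>c_a(\mu)$ and $U_{ba}>c_b(\mu)$. A matching with no blocking pair is *stable*.

### 2.1 The Deferred-Acceptance Algorithm

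Either side may propose. The *list* of a proposer consists of the non-forbidden agents above its reservation value, in order of preference. While some proposer is not full and has not exhausted its list, it proposes to the next agent on that list. Each receiver holds its best proposals above its reservation value, up to its capacity, and rejects the rest.

We use the following classical facts; see Roth and Sotomayor [16].

**Theorem 2.1.**

(a) *The algorithm outputs a stable matching, whatever the order of the proposals. Each matched doctor gets his best stable partner if the doctors propose, and his worst if the hospitals propose.*

(b) *Each agent $a$ has the same number $N_a(M)$ of partners in every stable matching.*

By (b), we may speak of an agent being full in a market.

We will sometimes make a receiver reject additional proposals. The usual proof of stability still gives the following test.

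> **Stability test.** Suppose every proposer is full or has exhausted its list, and $U_{ab}\le c_a(\mu)$ whenever $a$ has rejected $b$. Then the current matching $\mu$ is stable.

Indeed, a proposer $b$ has been rejected by every non-forbidden non-partner $a$ with $U_{ba}>c_b(\mu)$.

### 2.2 The Ceiling of an Agent

We need two comparison lemmas of a standard kind.

**Lemma 2.2.** *Let $b$ be an agent. Then $N_a(M-b)\le N_a(M)$ for every $a$ on the other side, and these differences sum to at most $q_b$.*

*Proof.* Let the side of $b$ propose, and hold $b$ back until the others have finished. At that point we have a stable matching of $M-b$. Afterwards, the number of proposals held by a receiver never falls. Every proposer other than $b$ was full or had exhausted its list, so it cannot end with more partners than it had. Thus the matching grows by at most $q_b$ pairs. ∎

**Lemma 2.3.** *If $a$ is not full in $M$, then $a$ is not full in $M\setminus ab$.*

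*Proof.* Let $\mu$ be stable in $M$. If $ab\notin\mu$, then $\mu$ is stable in $M\setminus ab$ and we are done. If $ab\in\mu$, then $a$ is a hospital, because a matched doctor is full. Deleting $b$ changes no remaining cutoff, so $\mu-ab$ is stable in $M-b$. Lemma 2.2, applied to $M\setminus ab$, gives
$$N_a(M\setminus ab)\le N_a(M-b)+1=N_a(M)<q_a. \qquad ∎$$

Raising $r_a$ amounts to forbidding some pairs that contain $a$. So, by Lemma 2.3, there is a number $\Phi_a(M)\in[0,1]$ such that, for all $z\in[0,1]$,
$$a \text{ is full when its reservation value is set to } z\quad\Longleftrightarrow\quad z<\Phi_a(M).\tag{1}$$
We call $\Phi_a(M)$ the *ceiling* of $a$. It equals $0$ or one of the utilities $U_{ab}$, and **it does not depend on $r_a$**. Lemmas 2.2 and 2.3 give
$$\Phi_a(M-b)\ \le\ \Phi_a(M\setminus ab)\ \le\ \Phi_a(M).\tag{2}$$

## 3 Surplus Partners

Call $b$ a *surplus partner* of $a$ if there are stable matchings $\mu,\mu'$ with
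$$ab\in\mu\qquad\text{and}\qquad U_{ab}=c_a(\mu)<c_a(\mu').$$
For a doctor, the surplus partners are all his stable partners except the best.

Informally, if $a$ rejects a surplus partner $b$, then the resulting rejection chain brings $a$ a better one. The next lemma expresses this through two markets in which the utilities $U_{ab}$ and $U_{ba}$ play no role.

**Lemma 3.1.** *If $b$ is a surplus partner of $a$, then*
$$\Phi_a(M-b)\ \le\ U_{ab}\ <\ \Phi_a(M\setminus ab).$$

*Proof.* Let $z=U_{ab}$. Since $z>r_a$, the agent $a$ is full in both $\mu$ and $\mu'$.

In $\mu'$ all partners of $a$ have utility above $z$. So $\mu'$ remains stable if we forbid $ab$ and raise $r_a$ to $z$. By (1), $z<\Phi_a(M\setminus ab)$.

Now return to $M$. Raise $r_a$ to $z$ and lower the capacity of $b$ by one, deleting $b$ if its capacity reaches zero. Then $\mu-ab$ is a matching of the new market. The cutoff of $a$ is still $z$, and no other cutoff has decreased. The pair $ab$ does not block, because $U_{ab}=z$. So $\mu-ab$ is stable, and $a$ is not full in it. By Lemma 2.2, $a$ is still not full if $b$ is deleted altogether. By (1), $z\ge\Phi_a(M-b)$. ∎

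We call $[\Phi_a(M-b),\Phi_a(M\setminus ab))$ the *window* of the ordered pair $(a,b)$.

A flexible doctor has a surplus partner by definition. The next lemma shows that he also is one.

**Lemma 3.2.** *If $d$ is flexible and $h$ is his best stable partner, then $d$ is a surplus partner of $h$.*

*Proof.* Let $\mu'$ be a stable matching that gives $d$ a worse partner. The pair $dh$ does not block $\mu'$, so $h$ is full and $c_h(\mu')>U_{hd}$. It remains to find a stable matching in which $d$ is the worst partner of $h$.

Run the doctor-proposing algorithm, which matches $d$ to $h$. Then raise $r_h$ to a value just below $U_{hd}$, and call the new market $M'$. Let $h$ reject its partners below $d$, and resume the algorithm.

Call a doctor *active* if he is unmatched and has not exhausted his list. On resumption, the number of active doctors is at most the number of vacancies at $h$. No proposal increases the former number, and an acceptance by $h$ lowers both by one. So $h$ has a vacancy whenever it receives a proposal, and it never rejects $d$.

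By the stability test, the final matching $\mu$ is stable in $M'$. So is $\mu'$, and hence $h$ is full in $\mu$. Therefore $\mu$ is stable in $M$, with $c_h(\mu)=U_{hd}$. ∎

## 4 Two Illustrative Examples

In both examples the capacities are one and the reservation values are zero.

**A local cycle.** Take two doctors and two hospitals with the following pairs $(U_{dh},U_{hd})$.

| | $h_1$ | $h_2$ |
|---|---|---|
| $d_1$ | $(0.8,\ 0.4)$ | $(0.4,\ 0.8)$ |
| $d_2$ | $(0.4,\ 0.8)$ | $(0.8,\ 0.4)$ |

Both perfect matchings are stable, and $d_1$ is a surplus partner of $h_1$. Without $d_1$, nobody proposes to $h_1$, so its ceiling is $0$. If only the pair $h_1d_1$ is forbidden, then $d_1$ displaces $d_2$ from $h_2$, and $d_2$ proposes to $h_1$. The window of $(h_1,d_1)$ is thus $[0,0.8)$, and it contains $U_{h_1d_1}=0.4$.

Now take many copies of this market, with all utilities between different copies below $0.2$. The core is large. It stays large if we add a little noise to every utility and disturb a small fraction of the agents. So a general theorem must assume that agents have close substitutes. For us this will follow from continuity on a compact space of types.

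**A hidden balanced market.** Take $m$ hospitals, $m$ strong doctors and any number of weak doctors. Every hospital prefers the strong doctors to the weak ones, and preferences are otherwise uniformly random. The stable matchings are those of the balanced uniform market on the strong doctors. By [8], nearly all strong doctors are flexible. So imbalance alone does not give a small core, even with only two types of doctor.

## 5 The Random Utility Model

From now on, there are at most $n$ doctors and the total capacity of the hospitals is at most $n$, where $n\ge2$. Let $q$ be the largest capacity, and let $X$ be the number of flexible doctors. Logarithms are natural.

Fix a compact metric space $T$ of *types* and a continuous function $u:T\times T\times[0,1]\to[0,1]$. We assume that, for some constant $\phi\ge1$,
$$u(s,t,\xi')-u(s,t,\xi)\ \ge\ (\xi'-\xi)/\phi\qquad\text{whenever }\xi'>\xi.\tag{3}$$
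In the *random utility model*, no pair is forbidden, each agent $a$ has a type $t_a\in T$, and
$$U_{ab}=u(t_a,t_b,\xi_{ab}).$$
The *shocks* $\xi_{ab}$, one for each ordered pair, are independent and uniform on $[0,1]$. The types, capacities and reservation values are arbitrary. They may also be random, if they are independent of the shocks. A type can record the agent's side, so the two sides can have unrelated utility functions.

This includes the usual specification $v(t_a,t_b)+\eta_{ab}$, with $v$ continuous and $\eta_{ab}$ uniform, normal, logistic or Gumbel. To see this, write $\eta_{ab}$ as a quantile function of $\xi_{ab}$ and apply the logistic distribution function to the sum. This leaves the preferences unchanged, and (3) holds because each of these densities is $O(e^{-|x|})$.

The second example of Section 4 belongs to this model, so a genericity condition is needed. For $\gamma\in(0,1]$ we consider two perturbations, each independent of the preferences.

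- **(O) Outside options.** Independently with probability $\gamma$, each agent has its reservation value replaced by a uniform number in $[0,1]$.
- **(W) Withdrawals.** Choose $i\in\{0,\dots,\lceil\gamma|D|\rceil-1\}$ and $j\in\{0,\dots,\lceil\gamma|H|\rceil-1\}$ uniformly and independently. Then $i$ uniformly random doctors and $j$ uniformly random hospitals leave.

Any market whose reservation values are independent, with densities at least $\gamma$ on $[0,1]$, already has the form (O).

For $\varepsilon\in(0,1)$, let $K(\varepsilon)$ be the least number of cells in a partition of $T$ such that
$$|u(s,t,\xi)-u(s,t',\xi)|\le \frac{\varepsilon}{2\phi}\quad\text{for all }s,\xi\text{ and all }t,t'\text{ in the same cell.}\tag{4}$$
It is finite by uniform continuity. Here is our first main result.

**Theorem 5.1.** *In the random utility model, under either (O) or (W), for every $\varepsilon\in(0,1)$,*
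$$\mathbb E(X)\ \le\ 8\phi\Big(\frac{\varepsilon}{\gamma^3}\Big)^{1/4}n+\frac{12K(\varepsilon)^2\,q\log n}{\varepsilon^2}+1 .$$
*In particular, if $q=o(n/\log n)$, then there is a sequence $\gamma_n\to0$ such that $\mathbb E(X)=o(n)$ for all $\gamma\ge\gamma_n$, uniformly over the types and reservation values.*

For the last assertion, let $\varepsilon_n\to0$ so slowly that the second term is $o(n)$, and put $\gamma_n=\varepsilon_n^{1/6}$.

If $T\subseteq[0,1]^\ell$ and $u$ is Lipschitz in the types, then $K(\varepsilon)=O(\varepsilon^{-\ell})$. For bounded $q$, taking $\varepsilon=n^{-1/(2\ell+3)}$ gives $\mathbb E(X)=O(\gamma^{-3/4}n^{1-1/(8\ell+12)})$.

When the agents are sampled independently, withdrawals only change the size of the market. This gives a statement with no perturbation.

**Corollary 5.2.** *Suppose the agents on each side draw their types, reservation values and capacities i.i.d., with capacities bounded by a constant. For all but $o(N^2)$ pairs $(i,j)\in\{1,\dots,N\}^2$, the market with $i$ doctors and $j$ hospitals has an expected fraction $o(1)$ of flexible doctors.*

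*Proof.* Start with $N$ agents on each side and apply (W) with $\gamma=1$. The remaining sizes are uniform on $\{1,\dots,N\}^2$, and the remaining agents are still i.i.d. By Theorem 5.1, the average of $\mathbb E(X)$ over these sizes is $o(N)$. Now apply Markov's inequality, and discard the pairs with $i/N$ below a threshold that tends to zero sufficiently slowly. ∎

With finitely many types, very few withdrawals are needed.

**Theorem 5.3.** *If $T$ is a fixed finite set, then under (W),*
$$\mathbb E(X)=O\Big(\sqrt{qn\log^3 n/\gamma}\Big).$$
*So the core is small as soon as $\gamma n/(q\log^3n)\to\infty$.*

Our second main result uses no types. In both parts, withdrawals take place after the lists have been formed.

**Theorem 5.4.** *The following hold under (W).*

(a) *Fix arbitrary strict preferences on both sides. Let each pair be allowed independently with probability at most $k/n$, and forbidden otherwise. Then*
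$$\mathbb E(X)\le 2k\sqrt{n/\gamma}.$$

(b) *Fix arbitrary preference lists and arbitrary positive weights for the hospitals. Let each doctor independently form his list by drawing $k$ hospitals in turn, without replacement, with probabilities proportional to the weights. Then*
$$\mathbb E(X)\le 6\,(q+1/\gamma)\,k^{1/3}n^{2/3}.$$

### 5.1 Overview of the Proofs

By Lemma 3.1, a surplus partner requires $U_{ab}$ to land in a window that can be computed before the shocks $\xi_{ab}$ and $\xi_{ba}$ are exposed. There may be order $n^2$ windows. We show that, under either perturbation, their expected total length is only $O(n/\gamma)$.

This gives $O(n/\gamma)$ surplus partners, so we need one more small factor. It comes from the other shock $\xi_{ba}$. Since agents have close substitutes, almost every matched pair has a shock very near $1$. However, that shock may be on the wrong side of the pair. In this case we use the two-phase algorithm to find a third stable partner for which it is on the right side.

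Several ingredients have precedents. Continuing deferred acceptance to list an agent's stable partners goes back to Knuth, Motwani and Pittel [8]. Absorbing rejection chains at unmatched agents is the idea of Immorlica and Mahdian [7]. Lemma 6.2 adapts a random graph argument of Lee [10]. Testing a fresh random value against thresholds determined by the other values is familiar from isolation lemmas [4, 12]. The telescoping sum below is a discrete form of the Margulis-Russo formula [17].

### 5.2 A Technical Tool for Ceilings

Define the *sensitivity* of a market by
$$\sigma(M)=\sum_{(a,b)}\big(\Phi_a(M)-\Phi_a(M-b)\big),$$
where the sum is over ordered pairs of agents on opposite sides. By (2), each term is at least the length of the corresponding window.

**Lemma 5.5.** *Let $M$ be obtained from any fixed market by (O) or (W). Then $\mathbb E(\sigma(M))\le 2n/\gamma$. Under (W), this remains true if each $\Phi_a$ is replaced by $f_a(\Phi_a)$, for fixed non-decreasing functions $f_a:[0,1]\to[0,1]$.*

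*Proof.* First consider (O). By (1), the agent $a$ is full in $M$ but not in $M-b$ exactly when
$$\Phi_a(M-b)\le r_a<\Phi_a(M).$$
Neither ceiling depends on $r_a$, so this event has probability at least $\gamma\,\mathbb E\big(\Phi_a(M)-\Phi_a(M-b)\big)$. For a given $b$, it occurs for at most $q_b$ agents $a$, by Lemma 2.2. Hence $\gamma\,\mathbb E(\sigma(M))\le\sum_bq_b\le2n$.

Now consider (W), and condition on the set of remaining hospitals. Let $F(i)\in[0,n]$ be the expected value of $\sum_hf_h(\Phi_h)$ when $i$ random doctors have left. By (2), $F$ is non-increasing. Deleting one more random doctor gives a uniformly random set of $i+1$ absentees. So, given $i$, the terms in which $a$ is a hospital have expected sum
$$(|D|-i)\big(F(i)-F(i+1)\big).$$
With $L=\lceil\gamma|D|\rceil$, the average over $i$ is at most
$$\frac{|D|}{L}\big(F(0)-F(L)\big)\le \frac n\gamma .$$
The terms in which $a$ is a doctor are bounded in the same way, with the sides exchanged. ∎

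## 6 Markets with Random Utilities

In this section we prove Theorems 5.1 and 5.3. Throughout, $M$ is the perturbed market. We ignore ties, which have probability zero by (3).

### 6.1 Lucky Shocks

Call a shock *$\alpha$-lucky* if it exceeds $1-\alpha$. Surplus partners are rarely lucky.

**Lemma 6.1.** *For $\alpha\in(0,1]$, the expected number of ordered pairs $(a,b)$ such that $b$ is a surplus partner of $a$ and $\xi_{ba}$ is $\alpha$-lucky is at most $2\alpha\phi n/\gamma$.*

*Proof.* Condition on the perturbation and on all shocks except $\xi_{ab}$ and $\xi_{ba}$. This determines the window of $(a,b)$. By (3), the probability that $U_{ab}$ lies in the window is at most $\phi$ times its length. Independently, $\xi_{ba}$ is $\alpha$-lucky with probability $\alpha$. By Lemma 3.1, the expected count is at most $\alpha\phi\,\mathbb E(\sigma(M))$. Now apply Lemma 5.5. ∎

On the other hand, matched pairs are usually lucky.

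**Lemma 6.2.** *The expected number of pairs in the doctor-optimal matching with neither shock $\varepsilon$-lucky is at most $12K(\varepsilon)^2q\log n/\varepsilon^2+1$.*

*Proof.* Let $s=\lceil12\log n/\varepsilon^2\rceil$. Call a pair *excellent* if both its shocks are $(\varepsilon/2)$-lucky. The probability that some $s$ doctors and some $s$ hospitals span no excellent pair is at most
$$n^{2s}(1-\varepsilon^2/4)^{s^2}\le n^{-s}\le 1/n.$$
This event contributes at most $1$ to the expectation. Assume it does not occur.

Suppose a stable matching has more than $K(\varepsilon)^2q(s-1)$ pairs with neither shock $\varepsilon$-lucky. By pigeonhole, there are $s$ such pairs $d_1h_1,\dots,d_sh_s$ with distinct hospitals, with all the doctors' types in one cell, and with all the hospitals' types in one cell. Some pair $d_ih_j$ is excellent, and necessarily $i\ne j$.

We have $\xi_{d_ih_j}-\xi_{d_ih_i}>\varepsilon/2$, so (3) and (4) give $U_{d_ih_j}>U_{d_ih_i}$. Likewise $U_{h_jd_i}>U_{h_jd_j}$. Thus $d_ih_j$ blocks, a contradiction. ∎

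### 6.2 The Expected Number of Flexible Doctors

One case escapes these two lemmas. For a doctor $d$ and a number $\delta\in(0,1]$, define two events, both of which fail if $d$ has withdrawn.

- $E_d$: the doctor $d$ is flexible and, for his best stable partner $h$, the shock $\xi_{hd}$ is $\varepsilon$-lucky but $\xi_{dh}$ is not $\delta$-lucky.
- $F_d$: the doctor $d$ has a surplus partner $h$ for which $\xi_{hd}$ is $\varepsilon$-lucky.

Lemma 6.1 controls $F_d$. The next lemma transfers that control to $E_d$.

**Lemma 6.3.** *For every doctor $d$,*
$$P(E_d)^2\ \le\ \frac{3\phi}{\delta}\Big(\frac4\delta\,P(F_d)+\varepsilon\Big).$$

We first check that this gives the theorem.

*Proof of Theorem 5.1 (assuming Lemma 6.3).* We may assume $\varepsilon<\gamma^3$, as otherwise the bound exceeds $n$. Put $\delta=(\varepsilon\gamma)^{1/4}$, so that $\varepsilon\le\delta\le1$. Let $d$ be a flexible doctor with best stable partner $h$. There are three cases.

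*Case 1: $\xi_{dh}$ is $\delta$-lucky.* By Lemma 3.2, $d$ is a surplus partner of $h$. By Lemma 6.1, the expected number of such doctors is at most
$$2\delta\phi n/\gamma=2\phi(\varepsilon/\gamma^3)^{1/4}n.$$

*Case 2: $\xi_{dh}$ is not $\delta$-lucky and $\xi_{hd}$ is $\varepsilon$-lucky.* This is the event $E_d$. Lemma 6.1 gives $\sum_dP(F_d)\le2\varepsilon\phi n/\gamma$. By the Cauchy-Schwarz inequality and Lemma 6.3,
$$\Big(\sum_dP(E_d)\Big)^2\le n\cdot\frac{3\phi}{\delta}\Big(\frac{8\varepsilon\phi n}{\delta\gamma}+\varepsilon n\Big)\le\frac{27\phi^2\varepsilon n^2}{\delta^2\gamma}.$$
So the expected number of such doctors is at most $6\phi(\varepsilon/\gamma^3)^{1/4}n$.

*Case 3: $\xi_{dh}$ is not $\delta$-lucky and $\xi_{hd}$ is not $\varepsilon$-lucky.* Since $\varepsilon\le\delta$, neither shock is $\varepsilon$-lucky, and Lemma 6.2 applies.

Adding the three bounds proves the theorem. ∎

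### 6.3 Generating Stable Partners by a Two-Phase Algorithm

Fix a doctor $d$ in $M$. Condition on the perturbation and on all shocks that do not involve $d$. The list of each hospital is then known, apart from the position of $d$.

**First phase.** Run the hospital-proposing algorithm as follows. Select the hospital $h$ of least index that is not full and has not *given up*. Let $z$ be its utility for the next doctor other than $d$ on its list, or $r_h$ if there is none. If $h$ has not yet proposed to $d$, ask whether $U_{hd}>z$. If the answer is yes, then $h$ proposes to $d$, and we expose $\xi_{hd}$ and $\xi_{dh}$. In all other cases, $h$ proposes to the next doctor, or gives up if there is none. Repeat until no hospital can be selected.

Let $\mathcal H$ be the information exposed so far, and let $Q$ be the set of hospitals that have not proposed to $d$. For $h\in Q$ we have learnt at most an upper bound on $U_{hd}$. So, given $\mathcal H$:

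- the shocks $\xi_{hd},\xi_{dh}$ for $h\in Q$ are independent;
- each $\xi_{dh}$ is uniform on $[0,1]$;
- each $\xi_{hd}$ is uniform on an interval $[0,\theta_h]$, and hence is $\varepsilon$-lucky with probability at most $\varepsilon$.

If $d$ is unmatched, then he is not flexible and we stop. Otherwise he holds his worst stable partner $h_0$.

**Second phase.** Let $d$ reject $h_0$ and every later proposal, and continue the algorithm. At each moment at most one hospital can be selected, and it has exactly one vacancy.

Divide this phase into *turns*. In one turn, the selected hospital first proposes to $d$ if he is next on its list, and is rejected. It then proposes to its next doctor other than $d$, or gives up.

Proposals to $d$ now have no effect. So the sequence of turns, and the hospital that owns each turn, are determined by $\mathcal H$. For $h\in Q$, let $\tau_h$ be the turn in which $h$ proposes to $d$, with $\tau_h=\infty$ if it never does. Given $\mathcal H$, this is a function of $\xi_{hd}$ alone.

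Call $h\in Q$ a *suitor* if $\tau_h<\infty$ and $U_{dh}>U_{dh_0}$. Given $\mathcal H$, whether $h$ is a suitor depends only on $\xi_{hd}$ and $\xi_{dh}$. The following lemma is the many-to-one form of an observation in [8].

**Lemma 6.4.**

(a) *A suitor that $d$ prefers to all earlier suitors is a stable partner of $d$.*

(b) *The doctor $d$ is flexible if and only if there is a suitor. In that case his best suitor is his best stable partner.*

*Proof.* (a) Stop when this suitor proposes, and let $d$ accept. Every hospital is now full or has exhausted its list, and $d$ holds the best proposal he has received. The stability test applies.

(b) If there is a suitor, then $d$ is flexible by (a). Conversely, suppose $d$ is flexible, with best stable partner $h^*\neq h_0$. Let $z$ be his highest utility for a proposal received in either phase. If $r_d$ is raised to $z$, then the matching at the end of the second phase passes the stability test, and it leaves $d$ unmatched.

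If $U_{dh^*}>z$, the doctor-optimal matching of $M$ would also be stable in that market, contradicting Theorem 2.1(b). So $z\ge U_{dh^*}>U_{dh_0}$, and there is a suitor at least as good as $h^*$. The best suitor is a stable partner by (a), so it is $h^*$. ∎

### 6.4 From Two Stable Partners to Three

Suitors arise independently, and no single hospital is likely to be a suitor with a lucky shock. So if one such suitor is likely, then two are fairly likely. We need the earlier of the two to be the worse.

*Proof of Lemma 6.3.* Condition on $\mathcal H$, and let $p=P(E_d\mid\mathcal H)$. We may assume that $d$ is matched, as otherwise $p=0$. Let $\xi$ denote the vector of unexposed shocks.

Partition $[0,1]$ into $R=\lceil2\phi/\delta\rceil\le3\phi/\delta$ intervals, each of length at most $\delta/(2\phi)$. For $h\in Q$ and one of these intervals $I$, let $E_{h,I}$ be the event that
$$h\text{ is the best suitor},\qquad \xi_{hd}>1-\varepsilon,\qquad \xi_{dh}\le1-\delta,\qquad U_{dh}\in I.$$
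Let $p_{h,I}$ be its conditional probability. Then $p_{h,I}\le\varepsilon$, and $\sum_{h,I}p_{h,I}=p$ by Lemma 6.4(b).

Suppose $p_{g,I}>0$ for a hospital $g$. Then $u(t_d,t_g,1-\delta)\ge\inf I$. By (3),
$$\xi_{dg}>1-\delta/2\quad\Longrightarrow\quad U_{dg}>\sup I.\tag{5}$$

For distinct $h,g\in Q$ with $p_{h,I},p_{g,I}>0$, let $F_{h,g,I}$ be the event that:

1. $h$ is a suitor, and is the best of the suitors other than $g$;
2. $\xi_{hd}>1-\varepsilon$ and $U_{dh}\in I$;
3. $\tau_h<\tau_g<\infty$ and $\xi_{dg}>1-\delta/2$.

On this event, (5) shows that $g$ is the best suitor and $h$ is the second best. Hence the events $F_{h,g,I}$ are pairwise disjoint. As $h$ proposes before $g$, both are stable partners of $d$ by Lemma 6.4(a). So $h$ is a surplus partner, and $F_{h,g,I}\subseteq F_d$.

To estimate these events, let $\xi'$ be an independent copy of $\xi$, and let $\zeta$ be an independent uniform number in $[0,1]$. In the vector $\xi$, replace $\xi_{gd}$ by $\xi'_{gd}$ and $\xi_{dg}$ by $\zeta$. The new vector has the same law as $\xi$. It lies in $F_{h,g,I}$ whenever
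$$\xi\in E_{h,I},\qquad \xi'\in E_{g,I},\qquad \tau_h(\xi)<\tau_g(\xi'),\qquad \zeta>1-\delta/2,$$
because conditions 1 and 2 do not involve the two replaced shocks. Therefore
$$P(F_{h,g,I}\mid\mathcal H)\ \ge\ \frac\delta2\,P\big(\xi\in E_{h,I},\ \xi'\in E_{g,I},\ \tau_h(\xi)<\tau_g(\xi')\ \big|\ \mathcal H\big).$$

By symmetry, the same bound holds for $F_{g,h,I}$ with the inequality between the turns reversed. On $\{\xi\in E_{h,I},\,\xi'\in E_{g,I}\}$ both turns are finite. They are also different, since the owner of each turn is determined by $\mathcal H$. Adding the two bounds gives
$$P(F_{h,g,I}\mid\mathcal H)+P(F_{g,h,I}\mid\mathcal H)\ \ge\ \frac\delta2\,p_{h,I}\,p_{g,I}.$$

Now sum over the intervals and the unordered pairs $\{h,g\}$. By the Cauchy-Schwarz inequality,
$$P(F_d\mid\mathcal H)\ \ge\ \frac\delta4\sum_I\bigg[\Big(\sum_hp_{h,I}\Big)^2-\sum_hp_{h,I}^2\bigg]\ \ge\ \frac\delta4\Big(\frac{p^2}{R}-\varepsilon\Big).$$
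Finally, take expectations and use $P(E_d)^2\le\mathbb E(p^2)$. ∎

This completes the proof of Theorem 5.1.

### 6.5 Finitely Many Types

With finitely many types, we can gain a small factor from both shocks at once.

*Proof of Theorem 5.3.* Let $K=|T|$. We may assume $\gamma\ge1/n$ and $\gamma q\log n\le n$, as otherwise the bound is trivial. Choose an integer $J\ge0$ such that $\lambda=2^{-J}$ is within a factor two of $\sqrt{\gamma q\log n/n}$. Then $J=O(\log n)$.

Associate with a pair $dh$ the point $(x,y)=(1-\xi_{dh},\,1-\xi_{hd})$. For $0\le j\le J$, let
$$A_j=\{x\le2^{-j},\ y\le2^{j+1}\lambda\},\qquad B_j=\{x\ge2^{-j},\ y\ge2^j\lambda\}.$$
These sets cover $[0,1]^2$. Indeed, take the largest $j\le J$ with $x\le2^{-j}$. If $j=J$, the point lies in $A_J$. Otherwise it lies in $A_j$ or in $B_{j+1}$. We classify each flexible doctor by the point of his pair in the doctor-optimal matching.

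For $B_j$, argue as in Lemma 6.2, with single types as cells. Call a pair excellent if $x<2^{-j}$ and $y<2^j\lambda$, which has probability $\lambda$. Put $s=\lceil3\log n/\lambda\rceil$. With probability at least $1-1/n$, every $s$ doctors and $s$ hospitals span an excellent pair. Such a pair would block any $s$ disjoint matched pairs that lie in $B_j$ and have the same two types. So the expected number of matched pairs in $B_j$ is at most $3K^2q\log n/\lambda+1$.

For $A_j$, put $\beta=\min(1,2^{j+1}\lambda)$. For each hospital $h$, define
$$f_h(z)=\frac1K\sum_{t\in T}P\big(u(t_h,t,\xi)<z\ \big|\ \xi\ge1-\beta\big),$$
where $\xi$ is uniform on $[0,1]$. Condition on everything except the two shocks of $dh$, and let $[z,z')$ be the window of $(h,d)$. The probability that the pair lies in $A_j$ and $U_{hd}\in[z,z')$ is at most
$$2^{-j}\cdot K\beta\,\big(f_h(z')-f_h(z)\big)\ \le\ 2K\lambda\,\big(f_h(z')-f_h(z)\big).$$
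By (2) and Lemmas 3.1, 3.2 and 5.5, the expected number of flexible doctors in $A_j$ is at most $4K\lambda n/\gamma$. Hence
$$\mathbb E(X)\le(J+1)\Big(\frac{4K\lambda n}{\gamma}+\frac{3K^2q\log n}{\lambda}+1\Big)=O\Big(\sqrt{qn\log^3n/\gamma}\Big).\qquad ∎$$

## 7 Markets with Incomplete Lists

We now prove Theorem 5.4. Here the extra small factor comes from the chance that a pair is listed at all. Perturbation (W) does not refer to utilities, so we may represent the preferences on any convenient scale.

### 7.1 Worst-Case Preferences

*Proof of Theorem 5.4(a).* Represent each agent's preferences by distinct multiples of $1/n$ in $(0,1]$, with reservation value zero. Every ceiling is then a multiple of $1/n$.

For a remaining hospital $h$, let $S_h$ be the set of remaining doctors $d$ for which $U_{hd}$ lies in the window of $(h,d)$. The event $d\in S_h$ is independent of whether the pair $dh$ is allowed. By Lemmas 3.1 and 3.2, each flexible doctor $d$ belongs to $S_h$ for some allowed pair $dh$. Thus
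$$\mathbb E(X)\le\frac kn\,\mathbb E\Big(\sum_h|S_h|\Big).$$

For $d\in S_h$, we have $\Phi_h(M-d)\le U_{hd}<\Phi_h(M)$ by (2). The numbers $\Phi_h(M)-U_{hd}$, for $d\in S_h$, are distinct positive multiples of $1/n$. Therefore
$$\sum_d\big(\Phi_h(M)-\Phi_h(M-d)\big)\ \ge\ \frac{1+2+\dots+|S_h|}{n}\ \ge\ \frac{|S_h|^2}{2n}.$$
Lemma 5.5 now gives $\mathbb E\big(\sum_h|S_h|^2\big)\le4n^2/\gamma$. By the Cauchy-Schwarz inequality, $\mathbb E\big(\sum_h|S_h|\big)\le2n^{3/2}/\sqrt\gamma$, and the result follows. ∎

### 7.2 Lists Drawn by Popularity

*Proof of Theorem 5.4(b).* Let $\beta=(k/n)^{1/3}$. We may assume $\beta\le1/2$, as otherwise the bound exceeds $n$. Let $s=\lceil\beta n\rceil$, so that $4k\le s\le2\beta n$. If there are fewer than $s$ hospitals, then $X\le qs$ and we are done. Otherwise, call the $s$ heaviest hospitals *popular*. Scale the weights $w_h$ so that the lightest popular hospital has weight $\beta$.

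Let the $Y_{dh}$ be independent exponential variables with rates $w_h$. Put $U_{dh}=e^{-Y_{dh}}$, and let $r_d$ be the $(k+1)$st largest utility of $d$ before the withdrawals. This generates the doctors' lists with the required law. Each flexible doctor $d$ has a surplus partner, namely his hospital $h$ in the hospital-optimal matching. There are three cases.

*Case 1: $h$ is popular.* There are at most $qs\le2q\beta n$ such doctors.

*Case 2: $U_{dh}<1/e$.* Then the $k$th smallest exponential variable of $d$ exceeds $1$. Until $k$ hospitals have been drawn, the remaining weight is at least $(s-k)\beta$. So this variable has mean at most $k/((s-k)\beta)\le2\beta$. By Markov's inequality, the expected number of such doctors is at most $2\beta n$.

*Case 3: $h$ is not popular and $U_{dh}\ge1/e$.* On $[1/e,1]$, the density of $U_{dh}$ is $w_hx^{w_h-1}\le e\beta$. The ceilings of $d$ do not depend on $r_d$, so the window of $(d,h)$ is independent of $U_{dh}$. By Lemmas 3.1 and 5.5, the expected number of such doctors is at most $2e\beta n/\gamma$.

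In total, $\mathbb E(X)\le(2q+2+2e/\gamma)\beta n\le6(q+1/\gamma)\beta n$. ∎

The range $k=o(n)$ in part (b) cannot be enlarged. Take $n$ doctors and $n$ hospitals of capacity one and equal weight, and let $k\ge\alpha n$ for a constant $\alpha>0$. Group the agents into blocks of two doctors and two hospitals. Let the two hospitals of a block list only its two doctors, in opposite orders. With probability bounded away from zero, a given block survives the withdrawals and has the preferences of the local cycle in Section 4. So $\mathbb E(X)=\Omega(n)$.

## 8 Conclusion

We have shown that the core is generically small throughout the continuous random utility model. Neither short lists nor uniform preferences are needed. In the one-to-one case, it follows from [5] that only a vanishing fraction of the agents can gain by misreporting to the deferred-acceptance algorithm.

Section 4 shows that neither the genericity condition nor the existence of close substitutes can simply be dropped. However, we have not found the weakest sufficient perturbation. For general continuous $u$, we do not know whether it is enough for each agent to withdraw independently with a fixed probability. Corollary 5.2 also does not identify the exceptional sizes. For example, it does not decide the exactly balanced market with common quality scores and no outside options. Finally, we do not know whether the degree bound $o(\sqrt n)$ from Theorem 5.4(a) is best possible, and we do not expect the exponent in Theorem 5.1 to be sharp.
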